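\documentclass[letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\DeclareMathOperator{\Alb}{Alb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{K\"ahler structures on small covers and real toric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi has shown that factor-compatible small covers over products of
polygons are projective varieties. We prove in all dimensions that no
other small cover over a product of polygons has the homotopy type of a
compact K\"ahler manifold. Nor are there further examples over any
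polytope in which each facet is disjoint from some other facet. In
particular, this classifies the aspherical K\"ahler small covers.

The obstruction to other polytopes lies in the real cohomology ring of
the real moment-angle complex. We also treat real loci of toric
varieties and symplectic forms with a Lefschetz property.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $K$ be a finite simplicial complex with vertex set~$V$. The group
$W=\{\pm1\}^V$ acts by sign changes on the real moment-angle complex
\begin{equation}\label{definition-Z}
  Z_K=\bigcup_{\sigma\in K}[-1,1]^\sigma\times\{\pm1\}^{V\setminus\sigma}.
\end{equation}
By a \emph{real toric space} we mean a quotient $M=Z_K/G$, where
$G\subset W$ acts freely. The small covers of Davis--Januszkiewicz
\cite{DJ} are of this form, with $K$ dual to the boundary of a simple
$m$-polytope and $G$ of index~$2^m$. So are the real loci of smooth
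complete toric varieties. This note is concerned with the problem of
deciding which of these spaces are K\"ahler.

Suppose that $K$ is a join of cycles, that is, dual to a product of
polygons. Splitting each $4$-cycle into its two diagonals, we can write
$K$ as the join of cycles of length $\neq4$, with vertex sets
$V_1,\dots,V_s$, and of pairs $e_1,\dots,e_{2r}$ of non-adjacent
vertices. Then
\begin{equation}\label{product-surfaces}
  Z_K=F_1\times\dots\times F_s\times(S^1)^{2r}
\end{equation}
for closed orientable surfaces~$F_i$. For $J\subset V$, let $\chi_J$ be
the character $w\mapsto\prod_{v\in J}w_v$ of~$W$. Following Choi
\cite{Choi:polygons}, we call $M$ \emph{factor-compatible} if
\begin{enumerate}
\item[(C1)] each $\chi_{V_i}$ is trivial on~$G$, and
\item[(C2)] each character of~$G$ occurs an even number of times among
  the restrictions of $\chi_{e_1},\dots,\chi_{e_{2r}}$.
\end{enumerate}

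For small covers over cubes, Ishida \cite{Ishida} proved that (C2) is
equivalent to being symplectic and to being K\"ahler. Choi showed that
all factor-compatible small covers are projective \cite{Choi:polygons}.
In real dimension~$4$ he also proved that symplectic small covers are
aspherical, and that those over a product of two polygons are
factor-compatible \cite{Choi:four}. From dimension~$6$ on, the necessity
of factor-compatibility is left open in \cite{Choi:polygons}. We
establish it for K\"ahler and projective structures, and we do not need
to assume that the polytope is a product.

Call a vertex of~$K$ \emph{universal} if it is adjacent to all other
vertices. For a simple polytope, it corresponds to a facet meeting all
other facets.

\begin{theorem}\label{main}
  Let $M=Z_K/G$ be a real toric space. Assume that $K$ has no universal
  vertex, or that $K$ is a join of cycles. Then the following are
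  equivalent:
  \begin{enumerate}
  \item\label{main-a} $M$ is homotopy equivalent to a compact K\"ahler
    manifold.
  \item\label{main-b} $K$ is a join of cycles, and $M$ is
    factor-compatible.
  \item\label{main-c} $M$ is homeomorphic to a smooth projective
    variety, namely to the quotient of a product of curves by a free
    holomorphic action of~$G$.
  \end{enumerate}
\end{theorem}

A small cover is aspherical exactly if $K$ is a flag complex \cite{DJS}.
A flag complex with a universal vertex is a cone, hence not a sphere. We
therefore get:

\begin{corollary}
  An aspherical small cover admits a K\"ahler structure iff it is a
  factor-compatible small cover over a product of polygons.
\end{corollary}

The main ingredient is the following result, which holds for arbitrary
simplicial complexes. We write $K_J$ for the full subcomplex on
$J\subset V$.

\begin{theorem}\label{ring}
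  Let $V'\subset V$ be the set of non-universal vertices. If
  $H^*(Z_K;\R)$ is isomorphic, as a graded algebra, to the cohomology of
  a compact K\"ahler manifold, then $K_{V'}$ is a (possibly empty) join
  of cycles of length at least~$4$.
\end{theorem}

The closest earlier result is Py's description of the Coxeter groups
that are commensurable with K\"ahler groups \cite{Py}. It applies to
$\pi_1(Z_K)$ and restricts the $1$-skeleton of~$K$ if $Z_K$ has the
homotopy type of a compact K\"ahler manifold. Theorem~\ref{ring} assumes
nothing about the fundamental group. It also determines the higher faces
of~$K_{V'}$, on which that group does not depend. For example, let $K$ be
a proper subcomplex of the boundary of the $2r$-dimensional
cross-polytope that contains all edges. Then $Z_K$ has the fundamental
group of an abelian variety, but not the cohomology ring of any compact
K\"ahler manifold.

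Section~\ref{cohomology} collects what we need about $H^*(Z_K;\R)$, and
Theorem~\ref{ring} is proved in Section~\ref{proof-ring}. The passage to
quotients in Section~\ref{quotients} rests on the next statement. It
applies in particular to the class of a symplectic form.

\begin{proposition}\label{lefschetz}
  Let $K$ be a join of $n$ cycles, $M=Z_K/G$ a real toric space and
  $\omega\in H^2(M;\R)$ a class with $\omega^n\neq0$. If
  \[
    \omega^{n-1}\colon H^1(Z';\R)\to H^{2n-1}(Z';\R)
  \]
  is bijective for every connected double cover $Z'$ of~$Z_K$, then $M$
  is factor-compatible.
\end{proposition}

For toric varieties only the flat examples remain, as we show in
Section~\ref{toric}:

\begin{corollary}\label{real-toric}
  Let $X_\Sigma$ be a smooth complete toric variety in which no
  invariant prime divisor meets all the others. Its real locus is
  homotopy equivalent to a compact K\"ahler manifold iff the simplicial
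  complex underlying~$\Sigma$ is the boundary of a cross-polytope of
  even dimension and \textup{(C2)} holds.
\end{corollary}

Two things are not settled here. We do not know whether the Lefschetz
hypothesis can be removed from Proposition~\ref{lefschetz} for symplectic
forms, see Question~\ref{question}. We also do not classify the K\"ahler
examples with universal vertices, apart from those over joins of cycles.

\section{The cohomology of real moment-angle complexes}
\label{cohomology}

\noindent
All (co)homology has real coefficients. We abbreviate $H=H^*(Z_K)$ and
denote by $H_J$ the subspace on which $W$ acts through~$\chi_J$. Thus
\begin{equation}\label{grading}
  H=\bigoplus_{J\subset V}H_J,\qquad
  H_J\cdot H_L\subset H_{J\mathbin\triangle L},
\end{equation}
where $\triangle$ is the symmetric difference. Forgetting coordinates
gives a projection $p_J\colon Z_K\to Z_{K_J}$. It has a section~$s_J$,
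which sets the coordinates outside~$J$ equal to~$1$.

The following description is well known, \emph{cf.}~\cite{ChoiPark}. We
use the convention $\tilde H^{-1}(K_\emptyset)=\R$.

\begin{lemma}\label{hochster}
  There are isomorphisms $H^q_J\cong\tilde H^{q-1}(K_J)$, natural for
  inclusions of complexes with the same vertex set. The map $p_J^*$
  identifies $H^*(Z_{K_J})$ with the subalgebra
  $\bigoplus_{L\subset J}H_L$.
\end{lemma}

\begin{proof}
  The cellular chains of $[-1,1]$ have a basis consisting of
  $c_+=[1]+[-1]$, $c_-=[1]-[-1]$ and the edge~$u$, where
  $\partial u=c_-$. The reflection fixes $c_+$ and negates $c_-$
  and~$u$. Hence the $\chi_L$-part of the chain complex of the cubical
  complex \eqref{definition-Z} has the basis
  \[
    u^{\sigma}\otimes c_-^{L\setminus\sigma}\otimes c_+^{V\setminus L},
    \qquad \sigma\in K_L.
  \]
  This is the augmented chain complex of~$K_L$, shifted by one degree.
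  The projection $p_J$ kills it if $L\not\subset J$, and otherwise maps
  it isomorphically onto the corresponding part for~$Z_{K_J}$.
\end{proof}

A \emph{non-edge} is a pair $e$ of non-adjacent vertices. In this case
$Z_{K_e}$ is a circle, and $H_e$ is spanned by a class $x_e$ of
degree~$1$.

\begin{lemma}\label{vanishing}
  If $J$ meets the non-edge~$e$, then $x_e\cdot H_J=0$.
\end{lemma}

\begin{proof}
  Let $v\in J\cap e$ and $L=J\mathbin\triangle e$. The product lies
  in~$H_L$, on which $s_L^*$ is injective by Lemma~\ref{hochster}. Since
  $v\notin L$, the map $p_e\circ s_L$ takes values in the side of the
  square $Z_{K_e}$ where the $v$-coordinate equals~$1$. Therefore
  $s_L^*(x_e)=0$.
\end{proof}

\begin{lemma}\label{skeleton}
  Let $K\subset K'$ be complexes with the same $1$-skeleton. The
  restriction $H^q(Z_{K'})\to H^q(Z_K)$ is bijective for $q=1$ and
  injective for $q=2$.
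\end{lemma}

\begin{proof}
  The two cubical complexes have the same $2$-skeleton.
\end{proof}

Consider the graph on~$V$ formed by the non-edges. Its isolated vertices
are the universal vertices of~$K$. Let $V_1,\dots,V_k$ be the vertex sets
of its other connected components, so that $V'=V_1\cup\dots\cup V_k$, and
let $\Delta$ be the full simplex on $V\setminus V'$. Then
\begin{equation}\label{hull}
  K'=K_{V_1}*\dots*K_{V_k}*\Delta
\end{equation}
contains~$K$ and has the same $1$-skeleton. Moreover, $Z_{K'}$ is the
product of the spaces $Z_{K_{V_i}}$ and a cube. Put
$A_i=H^1(Z_{K_{V_i}})$. By Lemma~\ref{skeleton} and the K\"unneth
formula we have $H^1=\bigoplus_iA_i$, and $H^2$ contains
\[
  \bigoplus_iH^2(Z_{K_{V_i}})\oplus\bigoplus_{i<j}A_i\otimes A_j.
\]
It follows that for $c\in H^1$
\begin{equation}\label{separation}
  0\neq a\in A_i \text{ and } ac=0\quad\Longrightarrow\quad c\in A_i.
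\end{equation}

\section{K\"ahler cohomology rings}
\label{proof-ring}

\noindent
To prove Theorem~\ref{ring}, we first use maps onto curves to recognize
the factors in~\eqref{hull}. We then use the Albanese map to see that
$K$ contains their entire join. The first part is in the spirit of the
treatment of right-angled Artin groups by Dimca--Papadima--Suciu
\cite{DPS}.

\subsection{Step 1}

We begin with two facts about a connected compact K\"ahler
manifold~$X$. By a \emph{pencil subspace} of $H^1(X)$ we mean a subspace
$f^*H^1(C)$, where $f\colon X\to C$ is a holomorphic surjection with
connected fibres onto a curve of genus at least~$2$.

\begin{lemma}\label{pencils}
  Pencil subspaces have the following properties.
  \begin{enumerate}
  \item\label{pencil-a} Two linearly independent classes in $H^1(X)$
    with product zero lie in a common pencil subspace.
  \item\label{pencil-b} Distinct pencil subspaces intersect trivially.
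  \item\label{pencil-c} For a pencil subspace~$E$, the space
    $E\cdot E\subset H^2(X)$ is a line, and the pairing
    $E\times E\to E\cdot E$ is non-degenerate.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Part \eqref{pencil-a} is Catanese's isotropic subspace theorem
  \cite{Catanese}.

  The intersection of two pencil subspaces is a real Hodge substructure.
  If it is not zero, some non-zero holomorphic $1$-form is pulled back
  along both maps. At a general point its kernel is the tangent space to
  both fibres. The two maps thus have the same general fibres and differ
  by an isomorphism of curves. This gives \eqref{pencil-b}.

  Finally, $f^*$ is injective on $H^2(C)$ because a fibre has positive
  volume. So \eqref{pencil-c} follows from Poincar\'e duality on~$C$.
\end{proof}

\begin{lemma}\label{albanese}
  Assume $H^1(X)\neq0$, and let $R\subset H^*(X)$ be the subalgebra
  generated by $H^1(X)$. There is a $d\ge1$ such that $R^{2d}$ is a line
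  and $x\cdot R^{2d-1}=R^{2d}$ for every non-zero $x\in H^1(X)$.
\end{lemma}

\begin{proof}
  Let $\alpha\colon X\to\Alb X$ be the Albanese map, $Y$ its image and
  $d=\dim_\C Y$. Then $R$ is the image of~$\alpha^*$. Since $Y$ is
  compact and irreducible, $H^{2d}(Y)$ is a line, whence
  $\dim R^{2d}\le1$.

  Given $x\neq0$, choose linear coordinates $z_1,z_2,\dots$ on $\Alb X$
  such that $x$ is represented by $\alpha^*\operatorname{Re}dz_1$. The
  form $dz_1$ does not vanish identically on the smooth part of~$Y$.
  After renumbering the other coordinates, the same is true of
  $\varphi=dz_1\wedge\dots\wedge dz_d$. As $X\to Y$ is generically a
  submersion, $\alpha^*\varphi$ is a non-zero holomorphic $d$-form. For a
  K\"ahler form~$\kappa$ and $n=\dim_\C X$ we get
  \[
    \int_X\alpha^*(\varphi\wedge\bar\varphi)\wedge\kappa^{n-d}\neq0.
  \]
  Now $\varphi\wedge\bar\varphi$ is a constant multiple of the product
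  of the $2d$ real forms $\operatorname{Re}dz_j$ and
  $\operatorname{Im}dz_j$, $j\le d$. Hence $x\cdot R^{2d-1}\neq0$.
\end{proof}

From now on we identify $H=H^*(Z_K)$ with $H^*(X)$ by an isomorphism of
graded algebras. The group~$W$ then acts on $H^*(X)$ by algebra
automorphisms. We do not assume that it respects the Hodge decomposition.

\subsection{Step 2}

If $|V_i|=2$, then $V_i$ is a non-edge. The other components are as
follows.

\begin{proposition}\label{cycles}
  If $|V_i|\ge3$, then $K_{V_i}$ is a cycle of length at least~$5$.
\end{proposition}

\begin{proof}
  We first show that $A_i$ is a pencil subspace. If $e\neq e'$ are
  non-edges with a common vertex, then $x_e$ and $x_{e'}$ are linearly
  independent, and their product vanishes by Lemma~\ref{vanishing}. The
  non-edges in~$V_i$ form a connected graph with at least two edges. By
  parts \eqref{pencil-a} and \eqref{pencil-b} of Lemma~\ref{pencils},
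  all $x_e$ with $e\subset V_i$ therefore lie in a single pencil
  subspace~$E$.

  Let $0\neq b\in H^1_J$ with $J\subset V_i$. Then $J$ is not empty, so
  it meets some non-edge $e\subset V_i$, and $x_eb=0$. Either $b$ is a
  multiple of~$x_e$, or both lie in a pencil subspace, which must
  be~$E$. This proves $A_i\subset E$. Conversely, multiplication by
  $c\in E$ maps $A_i$ to the line $E\cdot E$. Since $\dim A_i\ge2$, it
  has a non-zero kernel, and \eqref{separation} gives $c\in A_i$. Thus
  $A_i=E$.

  The line $A_i\cdot A_i$ is stable under~$W$, so it is contained in
  $H^2_L$ for some $L\subset V_i$. Let $e\subset V_i$ be a non-edge. By
  non-degeneracy there are $J\subset V_i$ and $b\in H^1_J$ with
  $x_eb\neq0$. Lemma~\ref{vanishing} shows that $J$ is disjoint from~$e$,
  so $L=J\cup e$ by~\eqref{grading}. Every vertex of~$V_i$ lies in some
  non-edge, and we conclude that
  \begin{equation}\label{full-support}
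    0\neq A_i\cdot A_i\subset H^2_{V_i}.
  \end{equation}

  Let $\Gamma$ be the flag complex with the same $1$-skeleton
  as~$K_{V_i}$. By Lemma~\ref{skeleton}, the products
  in~\eqref{full-support} are restrictions of classes on~$Z_\Gamma$.
  Lemma~\ref{hochster} then gives $H^1(\Gamma)\neq0$. Take a shortest
  embedded edge cycle that is not null-homologous in~$\Gamma$, and let
  $S$ be its vertex set. It is not a triangle because $\Gamma$ is flag.
  It has no chord, for otherwise it would be the sum of two shorter
  cycles. So $K_S$ is a cycle of length at least~$4$.

  Consequently, $Z_{K_S}$ is a closed orientable surface of positive
  genus. Its orientation class spans $H^2_S$ and is a product of two
  classes in~$A_i$. By~\eqref{full-support}, we must have $S=V_i$. The
  length cannot be~$4$ since the non-edges in~$V_i$ form a connected
  graph.
\end{proof}

\subsection{Step 3}

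We may assume $V'\neq\emptyset$. By Proposition~\ref{cycles}, the complex
\[
  K'_{V'}=K_{V_1}*\dots*K_{V_k}
\]
is the join of $s$ cycles and $t$ non-edges, say. It is a sphere of
dimension $2s+t-1$. We have to show that $t$ is even and that the
subcomplex $K_{V'}$ is the whole sphere.

The space $Z_{K'}$ is a product of surfaces of positive genus, circles
and a cube. Its cohomology is generated in degree~$1$, so its image
in~$H$ is the subalgebra~$R$ from Lemma~\ref{albanese}. In particular,
$R$ is stable under~$W$, and the line $R^{2d}$ lies in $H_L$ for some
$L\subset V'$.

Let $e$ be a non-edge. By Lemma~\ref{albanese} there are $J\subset V'$
and $b\in R^{2d-1}\cap H_J$ such that $x_eb\neq0$. As before,
Lemma~\ref{vanishing} forces $J\cap e=\emptyset$, hence $e\subset L$.
It follows that $L=V'$. According to Lemma~\ref{hochster}, this means
that the restriction map
\[
  \tilde H^{2d-1}(K'_{V'})\to\tilde H^{2d-1}(K_{V'})
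\]
is non-zero. Looking at the source, we find $2d=2s+t$. A proper
subcomplex of a triangulated $(2d-1)$-sphere has no cohomology in degree
$2d-1$, so $K_{V'}=K'_{V'}$. Grouping the $t$ non-edges into $4$-cycles
completes the proof of Theorem~\ref{ring}.

\section{Quotients of products of surfaces}
\label{quotients}

\noindent
Let $K$ be a join of $n=s+r$ cycles, with the notation
of~\eqref{product-surfaces}. By Lemma~\ref{hochster}, the group~$W$ acts
through $\chi_{V_i}$ on the orientation class $\mu_i$ of~$F_i$, and
through $\chi_{e_j}$ on that of the $j$-th circle. Condition (C1)
therefore says that $G$ preserves the orientation of each~$F_i$.

\begin{proof}[Proof of Proposition~\ref{lefschetz}]
  We denote all pull-backs of~$\omega$ by the same letter. The class
  $\omega^n$ spans $H^{2n}(Z_K)$, so $G$ acts trivially on this line.

  Consider a factor~$F_i$. If it is a sphere, then $H^2(Z_K)$ is the
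  direct sum of $\R\mu_i$ and the second cohomology of the product of
  the other factors. Since $\omega^n\neq0$, the $\mu_i$-component of the
  invariant class~$\omega$ is non-zero. Thus $\chi_{V_i}$ is trivial
  on~$G$.

  Otherwise $F_i$ has genus at least~$2$. Suppose that $\chi_{V_i}$ is
  not trivial on~$G$. The class $\mu_i\,\omega^{n-1}$ transforms under
  this character, hence
  \begin{equation}\label{zero-volume}
    \mu_i\,\omega^{n-1}=0.
  \end{equation}
  Let $Z'\to Z_K$ be obtained by replacing $F_i$ with a connected double
  cover~$F_i'$. The deck involution preserves the orientation
  and~$\omega$, and therefore the skew-symmetric form
  \begin{equation}\label{pairing}
    (a,b)\mapsto\int_{Z'}a\,b\,\omega^{n-1}
  \end{equation}
  on $H^1(Z')$. Its two eigenspaces are orthogonal. The anti-invariant
  one is contained in $H^1(F_i')$, and it is non-zero because $F_i'$ has
  larger genus than~$F_i$. The product of any two of its elements is a
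  multiple of the pull-back of~$\mu_i$. By~\eqref{zero-volume}, this
  eigenspace lies in the radical of~\eqref{pairing}, contrary to our
  hypothesis. We have proved~(C1).

  For (C2) we may assume $r>0$, so that $Z_K$ has a connected double
  cover. Restricting \eqref{pairing} to the invariant eigenspace gives a
  non-degenerate $G$-invariant skew-symmetric form on $H^1(Z_K)$. All
  characters of~$G$ have order at most~$2$. The isotypic components of
  $H^1(Z_K)$ are therefore mutually orthogonal and of even dimension.
  By~(C1), the same argument applies to each $H^1(F_i)$ with its
  intersection form. Subtracting multiplicities, we see that the isotypic
  components of $H^1((S^1)^{2r})$ have even dimension, which is~(C2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
  Let $M$ be homotopy equivalent to a compact K\"ahler manifold~$X$.
  Every finite connected cover of~$M$ is then homotopy equivalent to the
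  corresponding cover of~$X$, which is compact K\"ahler. In particular,
  Theorem~\ref{ring} applies to~$Z_K$. Under either hypothesis on~$K$ we
  see that $K$ is a join of $n$ cycles, where necessarily $n=\dim_\C X$.
  By the hard Lefschetz theorem for the covers of~$X$, a K\"ahler class
  satisfies the assumptions of Proposition~\ref{lefschetz}. So
  \eqref{main-a} implies~\eqref{main-b}.

  The implication from \eqref{main-b} to \eqref{main-c} is Choi's
  construction \cite{Choi:polygons}, which we recall. By~(C2), the
  circles in~\eqref{product-surfaces} can be paired into $2$-tori whose
  orientations are preserved by~$G$. Together with (C1), this writes
  $Z_K$ as a product of oriented surfaces, on each of which $G$ preserves
  the orientation. Invariant Riemannian metrics turn them into projective
  curves with holomorphic $G$-actions. The quotient of their product by
  the free action of the finite group~$G$ is smooth and projective.

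  That \eqref{main-c} implies \eqref{main-a} is clear.
\end{proof}

For a small cover, the construction just recalled respects the smooth
structure. In this case ``homeomorphic'' may be replaced by
``diffeomorphic'' in Theorem~\ref{main}.

The condition $\omega^n\neq0$ alone does not imply factor-compatibility.
Let $K$ be the join of the cycle on $1,\dots,5$ and two non-edges $e_1$,
$e_2$. Let $G$ be the common kernel of the characters indexed by
\[
  \{1,3,5\},\quad\{2,4,5\},\quad\{1,3\}\cup e_1,\quad\{2,4,5\}\cup e_2.
\]
These characters are independent on the coordinate subgroup of each facet
of~$K$, so $M_0=Z_K/G$ is a small cover over the product of a pentagon
and a square. Let $b$ span $H_{\{2,4,5\}}$. Then $x_{\{1,3\}}\,b\neq0$ by
Poincar\'e duality on~$F_1$. Hence
\[
  \omega=x_{\{1,3\}}\,x_{e_1}+b\,x_{e_2}
\]
is a $G$-invariant class with $\omega^2\neq0$. But $\chi_{\{1,\dots,5\}}$
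is not a product of the four characters above, so (C1) fails.

The small cover $M_0\times(S^1)^2$ has a degree~$2$ class with non-zero
cube. It is almost complex, being a closed $\mathrm{spin}^c$ manifold of
dimension~$6$. By Theorem~\ref{main}, it does not have the homotopy type
of a compact K\"ahler manifold.

\begin{question}\label{question}
  Does $M_0\times(S^1)^2$ admit a symplectic form?
\end{question}

By Proposition~\ref{lefschetz}, any such form would violate the hard
Lefschetz property on a double cover of the real moment-angle manifold.

\section{Real loci of toric varieties}
\label{toric}

\noindent
Let $\Sigma$ be a complete regular fan with lattice~$N$ and underlying
simplicial complex~$K$. We identify $V$ with the set of primitive ray
generators. By \cite[Thm.~2.1]{Franz}, the real locus $X_\Sigma(\R)$ is
an identification space of the product of $N/2N$ and the order complex
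of~$\Sigma$, even if $X_\Sigma$ is not projective. This order complex
triangulates $Z_K\cap[0,1]^V$, \emph{cf.}~\cite[Sec.~4]{Franz} and
\cite[Sec.~4.2]{BP}, and $Z_K$ is the analogous identification space for
the group~$W$. Therefore
\[
  X_\Sigma(\R)\approx Z_K/G,\qquad G=\ker(W\to N/2N),
\]
where the reflection in the coordinate~$v$ maps to the class of~$v$. The
character $\chi_J$ is trivial on~$G$ iff some homomorphism $N\to\Z/2$
takes the value~$1$ on~$J$ and the value~$0$ on $V\setminus J$.

\begin{proof}[Proof of Corollary~\ref{real-toric}]
  The hypothesis says that $K$ has no universal vertex. In view of
  Theorem~\ref{main}, it suffices to show the following: if $K$ is a join
  of cycles satisfying~(C1), then none of them has length at least~$5$.

  Suppose that $V_i$ is the vertex set of such a cycle. Choose an edge in
  each of the other cycles, and let $\tau\in\Sigma$ be the cone spanned
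  by their vertices. The orbit closure corresponding to~$\tau$ is a
  smooth complete toric surface. Its lattice is
  $\bar N=N/(N\cap\operatorname{span}\tau)$, and its ray generators are
  the images of the elements of~$V_i$. By~(C1) there is a homomorphism
  $\bar N\to\Z/2$ sending all of them to~$1$. But a smooth complete toric
  surface with at least $5$ rays is a toric blow-up, so one generator is
  the sum of its two neighbours \cite[Sec.~2.5]{Fulton}. This is a
  contradiction.
\end{proof}

\end{document}
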